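\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newcommand{\srl}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title{On normalizers in the subrack lattice of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conjugation turns a finite group $G$ into a rack, whose subracks form a lattice $\srl(G)$. Heckenberger, Shareshian and Welker proved that $\srl(G)$ detects whether $G$ is abelian, nilpotent, supersolvable, solvable or simple. We give a short proof of their theorem, in which
\begin{itemize}
\item the one fact needed about $\srl(G)$ is that it determines the normalizer of every subrack,
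\item the nilpotent, supersolvable and solvable cases are settled by a single argument using nothing deeper than Sylow's theorems,
\item the simple case is reduced in a few lines to the theorem of Feit and Seitz on which the original proof also rests.
\end{itemize}
The same argument shows that $\srl(G)$ detects $p$-nilpotence, as asked by Kayacan.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{rack} is a set $R$, which may be empty, with a binary operation $\triangleright$ subject to two axioms:
\begin{itemize}
\item {\sf (Self Distributivity)} each map $x \mapsto a \triangleright x$, for $a \in R$, respects $\triangleright$;
\item {\sf (Bijectivity)} each of these maps is a permutation of $R$.
\end{itemize}
Racks are used in knot theory \cite{Jo} and in the classification of pointed Hopf algebras \cite{AnGr}. The basic example is a group $G$ with $a \triangleright b = aba^{-1}$. The subsets of $G$ that are racks under this operation are its \emph{subracks}. Ordered by inclusion, they form a lattice $\srl(G)$.

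The study of this lattice was begun by Heckenberger, Shareshian and Welker \cite{HSW}. Our purpose is to give a simpler proof of their main result.

\begin{Theorem}[\cite{HSW}] \label{main}
Suppose that $G$ and $H$ are finite groups with isomorphic subrack lattices. If $G$ has one of the following properties, then $H$ has the same property:
\begin{enumerate}
\item abelian,
\item nilpotent,
\item supersolvable,
\item solvable,
\item simple.
\end{enumerate}
\end{Theorem}

The proof of (2)--(4) in \cite{HSW} locates the non-normal maximal subgroups of $G$ inside $\srl(G)$. This step uses Burnside's normal complement theorem and either the Odd Order Theorem or a more elementary substitute. Theorems of Ore, Kano and Huppert on maximal subgroups then complete the argument. The proof of (5) analyzes the minimal normal subgroups of $H$ case by case, using Burnside's theorem on classes of prime power size, and ends with a theorem of Feit and Seitz \cite{FeSe}.

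Other routes to (2) and (4) are known. As noted in \cite{HSW}, part (2) follows from a theorem of Cossey, Hawkes and Mann \cite{CHM} on class sizes. Kayacan \cite{Ka1,Ka2} treats (2) and (4), along with the nilpotence class and the derived length, by building copies of subrack lattices of quotient groups from partitions that imitate cosets.

We start instead from the observation that an isomorphism $\srl(G) \to \srl(H)$ carries normalizers of subracks to normalizers of subracks. So it matches a large family of subgroups of $G$ with subgroups of $H$ of the same orders. Like Kayacan, we climb a normal series, but we need to identify neither cosets nor the lattices of quotients. Of the results named above we retain only the theorem of Feit and Seitz, and only for (5).

In \S\ref{sec2} we describe normalizers in terms of $\srl(G)$. Theorem \ref{main} is proved in \S\ref{sec3}, which ends with an application to $p$-nilpotence. A remaining question is recorded in \S\ref{sec4}.

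\section{Subracks and Normalizers} \label{sec2}

All groups are finite. For any subset $Q$ of a group $G$ we put
\[ N_G(Q)=\{g \in G : gQg^{-1}=Q\}. \]
By finiteness, $Q$ is a subrack if and only if $Q \subseteq N_G(Q)$.

\begin{Lemma} \label{key}
Let $Q$ be a subrack of $G$. Then $N_G(Q)$ is the largest subrack $T \supseteq Q$ for which $T \setminus Q$ is also a subrack.
\end{Lemma}

\begin{proof}
The subgroup $N_G(Q)$ is a subrack containing $Q$. It normalizes itself and $Q$, hence also $N_G(Q) \setminus Q$, which is therefore a subrack.

Now let $T$ be as in the statement and let $t \in T$. Then $t$ normalizes $T$, and it normalizes whichever of the subracks $Q$ and $T \setminus Q$ contains it. So it normalizes both, and $t \in N_G(Q)$.
\end{proof}

We call a subgroup of $G$ \emph{visible} if it is an intersection of normalizers of subracks of $G$. The center $Z(G)$ is visible, being the intersection of the normalizers of all singletons.

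Let $\psi:\srl(G) \to \srl(H)$ be an isomorphism. The atoms of these lattices are the singletons. Hence $\psi$ is induced by a bijection $G \to H$, also written $\psi$, such that a subset of $G$ is a subrack exactly when its image is. In particular, $\psi$ preserves cardinalities, intersections and set differences. Lemma \ref{key} therefore gives
\begin{equation} \label{norm}
\psi(N_G(Q))=N_H(\psi(Q)) \qquad \text{for all } Q \in \srl(G).
\end{equation}

\begin{Corollary} \label{transfer}
We have $\psi(Z(G))=Z(H)$. Both $\psi$ and $\psi^{-1}$ send visible normal subgroups to visible normal subgroups, and self-normalizing subgroups to self-normalizing subgroups.
\end{Corollary}

\begin{proof}
Taking intersections in \eqref{norm} shows that $\psi(Z(G))=Z(H)$ and that the image of a visible subgroup $K$ is a visible subgroup. If $N_G(K)=G$, then $N_H(\psi(K))=H$. If $M=N_G(M)$, then $\psi(M)=N_H(\psi(M))$, so $\psi(M)$ is a self-normalizing subgroup. The same holds for $\psi^{-1}$ by symmetry.
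\end{proof}

A normal subgroup $W$ of $G$ need not be visible, so we enlarge it. The group $G$ permutes the conjugation orbits $x^W=\{wxw^{-1}:w \in W\}$, $x \in G$. The kernel of this action is
\[ W^*=\bigcap_{x \in G} N_G(x^W). \]
Thus $W^*$ is a normal subgroup of $G$ that contains $W$ and has the same orbits on $G$ as $W$.

\begin{Lemma} \label{visible}
Let $W$ be a normal subgroup of $G$.
\begin{enumerate}
\item The subgroup $W^*$ is visible.
\item The preimage in $G$ of a visible subgroup of $G/W$ is visible.
\end{enumerate}
\end{Lemma}

\begin{proof}
Each $y \in x^W$ normalizes $y^W=x^W$. So $x^W$ is a subrack, and (1) follows. If $\pi:G \to G/W$ is the projection and $Q \subseteq G/W$, then $N_G(\pi^{-1}(Q))=\pi^{-1}(N_{G/W}(Q))$. So preimages of subracks are subracks, and (2) follows.
\end{proof}

\section{Recognizing classes of groups from subrack lattices} \label{sec3}

Throughout this section, $\psi:\srl(G) \to \srl(H)$ is an isomorphism.

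\subsection{Auxiliary results}

The first lemma says that in a group with trivial center, $W^*$ is not much larger than $W$.

\begin{Lemma} \label{star}
Let $X$ be a group with $Z(X)=1$ and let $W$ be a normal subgroup of $X$.
\begin{enumerate}
\item Every prime dividing $|W^*|$ divides $|W|$.
\item If $|W|$ is prime, then $W^*=W$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Suppose that $u \in W^*$ has prime order $q$ not dividing $|W|$. Each orbit $x^W$ is $u$-invariant and has size prime to $q$, so it contains a fixed point of $u$. Hence the conjugates of $L=C_X(u)$ cover $X$. This gives $|X| \leq 1+[X:L](|L|-1)$, so $L=X$, contrary to $Z(X)=1$.

(2) The group $X/C_X(W)$ embeds in the cyclic group $\mathrm{Aut}(W)$, so $X=\langle C_X(W),x \rangle$ for some $x$. The elements of $C_X(W)$ are one-point orbits of $W$, so $W^*$ centralizes them. Therefore $C_{W^*}(x) \leq Z(X)=1$, and
\[ |W^*|=|x^{W^*}|=|x^W| \leq |W|. \qedhere \]
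\end{proof}

The second lemma compares the centers of corresponding quotients.

\begin{Lemma} \label{center}
Let $C$ be a visible normal subgroup of $G$ and let $D=\psi(C)$. If $Z(G/C) \neq 1$, then $Z(H/D) \neq 1$.
\end{Lemma}

\begin{proof}
Write $U/C=Z(G/C)$ and $X=H/D$. By Lemma \ref{visible}(2), $U$ is visible. So $V=\psi(U)/D$ is a non-trivial normal subgroup of $X$, by Corollary \ref{transfer}.

We claim that $V$ normalizes every Sylow subgroup $S$ of $X$. Write $L/D=N_X(S)$. Sylow normalizers are self-normalizing, so $L$ is self-normalizing in $H$. Hence $M=\psi^{-1}(L)$ is a self-normalizing subgroup of $G$ containing $C$. As $U/C$ is central, $U \leq N_G(M)=M$. Thus $\psi(U) \leq L$, as claimed.

Now let $p$ be a prime dividing $|V|$ and let $P$ be a Sylow $p$-subgroup of $X$. By the claim, $V \cap P$ is a normal Sylow subgroup of $V$, and so it is normal in $X$. Choose $1 \neq z \in V \cap Z(P)$. If $S$ is a Sylow subgroup of $X$ for a prime other than $p$, then $V \cap P$ and $S$ normalize each other, so $[z,S] \leq (V \cap P) \cap S=1$. Thus $C_X(z)$ contains a Sylow subgroup for every prime, and $z \in Z(X)$.
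\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}(1)]
If $Z(G)=G$, then $Z(H)=\psi(Z(G))=H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2),(3),(4)]
Call a chief factor \emph{admissible} if it is central in case (2), of prime order in case (3), and of prime power order in case (4). A group has the property under consideration exactly when all its chief factors are admissible, and it suffices to check the factors of one chief series. Central chief factors have prime order, so they are admissible in every case.

Let $D$ be maximal among the visible normal subgroups of $H$ such that all chief factors of $H$ below $D$ are admissible. There is such a subgroup, since $Z(H)$ qualifies. Suppose that $D \neq H$, and put $C=\psi^{-1}(D)$, a proper visible normal subgroup of $G$.

The preimage of $Z(H/D)$ is visible by Lemma \ref{visible}(2), so the maximality of $D$ forces $Z(H/D)=1$. By Lemma \ref{center}, $Z(G/C)=1$.

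Let $W$ be a minimal normal subgroup of $G/C$. It is admissible and not central, which is already a contradiction in case (2). In the other two cases form $W^*$ in $G/C$ and write $W^*=K/C$. By Lemma \ref{visible}, $K$ is a visible normal subgroup of $G$. So $\psi(K)$ is a visible normal subgroup of $H$ containing $D$, and
\[ [\psi(K):D]=|W^*|>1. \]
By Lemma \ref{star}, this index is a prime in case (3) and a prime power in case (4). The chief factors of $H$ between $D$ and $\psi(K)$ are therefore admissible, contradicting the maximality of $D$. Hence $D=H$.
\end{proof}

For the last part we use the following result, as is done in \cite{HSW}.

\begin{Theorem}[Feit--Seitz {\cite[Theorem C]{FeSe}}] \label{fs}
An automorphism of a finite non-abelian simple group that maps each conjugacy class to itself is inner.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{main}(5)]
If $G$ has prime order, then so does $H$. Otherwise $Z(G)=1$, and hence $Z(H)=1$. Let $W$ be a minimal normal subgroup of $H$. By Lemma \ref{visible}(1) and Corollary \ref{transfer}, $\psi^{-1}(W^*)$ is a non-trivial normal subgroup of $G$. So $W^*=H$, which means that \emph{every subset of $H$ normalized by $W$ is normalized by $H$}. We apply this three times.
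\begin{itemize}
\item For singletons it gives $C_H(W)=Z(H)=1$. In particular, $W$ is non-abelian.
\item For normal subgroups of $W$ it shows, by the minimality of $W$, that $W$ is simple.
\item For conjugacy classes of $W$ it shows, by Theorem \ref{fs}, that $H$ acts on $W$ by inner automorphisms.
\end{itemize}
Therefore $H=WC_H(W)=W$ is simple.
\end{proof}

\subsection{Final comments on the proof}

Kayacan asked in \cite{Ka1} whether $\srl(G)$ detects $p$-nilpotence, and gave a positive answer under an additional hypothesis on $\srl(G)$. A change in the meaning of ``admissible'' removes that hypothesis.

\begin{Proposition}
Let $p$ be a prime and let $\srl(G) \cong \srl(H)$. If $G$ is $p$-nilpotent, $p$-supersolvable or $p$-solvable, then $H$ has the same property.
\end{Proposition}

\begin{proof}
These properties say that every chief factor of order divisible by $p$ is, respectively, central, of order $p$, or a $p$-group. Declare such factors admissible, along with all chief factors of order prime to $p$, and repeat the proof of Theorem \ref{main}(2),(3),(4). The non-central subgroup $W$ found there is now a $p'$-group, or has order $p$ (in the second case), or is a $p$-group (in the third case). By Lemma \ref{star}, $W^*$ is of the same kind, and the same contradiction follows.
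\end{proof}

Several ingredients of our proof have appeared before.
\begin{itemize}
\item It is standard that the two parts of a decomposition of a rack into subracks are invariant; see \cite{AnGr} and \cite[\S 2]{MaSz}. Lemma \ref{key} applies this to all subracks containing $Q$.
\item That $\srl(G)$ determines the center is noted in \cite{HSW}, and that it determines centralizers in \cite{Ka1}. These are the consequences of \eqref{norm} for singletons.
\item Lemma \ref{star}(1) adapts the classical argument on the orders of class-preserving automorphisms. Its last step is Jordan's observation that a finite group is not covered by the conjugates of a proper subgroup.
\item The last paragraph of the proof of Lemma \ref{center} reproves part of Baer's theorem \cite{Ba} that the hypercenter is the intersection of the Sylow normalizers.
\item The plan of reducing (5) to Theorem \ref{fs} is that of \cite{HSW}. Passing to $W^*$ replaces the case analysis there.
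\end{itemize}

\section{Questions and Problems} \label{sec4}

Theorem \ref{fs} depends on the classification of the finite simple groups, so our proof of Theorem \ref{main}(5) does too, as does the original one. Without it, the argument shows that $H$ has a non-abelian simple normal subgroup $W$ with $C_H(W)=1$ such that every conjugacy class of $H$ is a single $W$-orbit. We have not been able to deduce $H=W$ by elementary means.

\begin{Question}
Can Theorem \ref{main}(5) be proved without the classification?
\end{Question}

\end{document}
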